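\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Stability of the selfsimilar dynamics: a short proof]{A short proof of the stability of the\\ selfsimilar dynamics of a vortex filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vega proved that small perturbations of a selfsimilar solution of the binormal flow form a corner with exactly the selfsimilar angle, and they described the tangent and normal vectors at spatial infinity and at the singular time. We give a short proof of their theorem, based on the rotation that carries the selfsimilar frame to the perturbed one. An $L^2$ bound on the perturbation of the filament function makes this rotation H\"older continuous up to the singular time, including at the corner. No scattering theory, weighted estimate or series expansion is needed, and the rate of convergence of the tangent improves from $t^{\frac16^-}$ to $t^{\frac14}$.
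\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The binormal flow
\begin{equation}\label{BF}
\chi_t=\chi_x\land\chi_{xx}
\end{equation}
moves a curve $\chi(t,\cdot)$ of $\R^3$, parametrized by arclength. It goes back to Da Rios \cite{DaR} as a model for a vortex filament in an ideal fluid. For each $a>0$ it has a selfsimilar solution $\chi_a$, with curvature $a/\sqrt t$ and torsion $x/2t$, whose Frenet frame $(T_a,n_a,b_a)$ at $x=0$ is the canonical basis. Put $N_a=(n_a+ib_a)e^{ix^2/4t}$. Throughout the paper $\pm$ is the sign of $x$. Guti\'errez, Rivas and Vega \cite{GRV} showed that for $x\neq0$ the limits
$$A_a^\pm=\lim_{t\to0}T_a(t,x),\qquad B_a^\pm=\lim_{t\to0}N_a(t,x)\,e^{-ia^2\log\frac{\sqrt t}{|x|}}$$
exist, and that the angle $\theta$ between $A_a^+$ and $-A_a^-$ satisfies
\begin{equation}\label{angle}
\sin\frac\theta2=e^{-\pi\frac{a^2}2}.
\end{equation}
Thus $\chi_a$ has a corner at time $0$.

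Hasimoto's transformation \cite{Ha} produces solutions of \eqref{BF} from solutions of
\begin{equation}\label{NLSpsi}
i\psi_t+\psi_{xx}+\frac12\Big(|\psi|^2-\frac{a^2}t\Big)\psi=0,
\end{equation}
and $\chi_a$ comes from the filament function $\psi_a=a\,t^{-1/2}e^{ix^2/4t}$. A perturbation
\begin{equation}\label{psi}
\psi(t,x)=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\,(a+\overline u)\Big(\frac1t,\frac xt\Big)
\end{equation}
solves \eqref{NLSpsi} for $0<t\le1$ exactly when $u$ solves, for $t\ge1$,
\begin{equation}\label{NLS}
iu_t+u_{xx}+\frac{a+u}{2t}\big(|a+u|^2-a^2\big)=0,\qquad u(1)=u_1.
\end{equation}
Banica and Vega \cite{BV2} solved \eqref{NLS} globally for small data in the norm
$$\|f\|_{X^\gamma}=\|f\|_{L^2}+\big\||\xi|^{2\gamma}\hat f(\xi)\big\|_{L^\infty(\xi^2\le1)},\qquad 0\le\gamma<\tfrac14,$$
proved scattering, and constructed the corresponding solution $\chi$ of \eqref{BF}. The only estimates on $u$ that our main argument needs are
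\begin{equation}\label{mk}
m_k:=\sup_{t\ge1}\|\partial_x^ku(t)\|_{L^2}\le C(a,\gamma)\,\|\partial_x^ku_1\|_{X^\gamma},\qquad k=0,1.
\end{equation}
Such bounds are part of the theory in \cite{BV2}; the appendix proves them directly. We set
$$m=m_0+m_1,\qquad K=1+a+m.$$

The following is the main theorem of Banica and Vega in \cite{BV3}, in a slightly stronger form. In it $T=\chi_x$, $N$ is the complex normal vector of the parallel frame (see \S\ref{frame}), and
$$\tilde N(t,x)=N(t,x)\,e^{-ia^2\log\frac{\sqrt t}{|x|}}.$$

\begin{theorem}\label{main}
Let $a>0$ and $0\le\gamma<\frac14$. Let $u_1\in H^4\cap X^\gamma$, with $\|u_1\|_{L^2}$ small with respect to $a$. Then \eqref{NLS} has a global solution, and it satisfies \eqref{mk}. Let $\chi$ be the solution of \eqref{BF} with filament function \eqref{psi}, with any position and frame prescribed at $(t,x)=(1,0)$.\footnote{At time $1$ the filament function is $(a+\overline{u_1})e^{ix^2/4}$. The statement in \cite{BV3} has $u_1$ in place of $\overline{u_1}$; conjugation changes none of the norms.} The following hold for $0<t\le1$ and $x\ne0$, with $C$ an absolute constant.

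\smallskip\noindent
(i) {\bf\em Behaviour at spatial infinity:} There are $T^{\pm\infty}\in\mathbb S^2$ and $N^{\pm\infty}\in\mathbb C^3$, independent of $t$, such that
$$|T(t,x)-T^{\pm\infty}|\le\frac{2m_1}{\sqrt{|x|}}+4(a+m)\frac{\sqrt t}{|x|},$$
$$|\tilde N(t,x)-N^{\pm\infty}|\le C\Big(\frac{m_1+(a+m)m_0\sqrt t}{\sqrt{|x|}}+(1+a^2)(a+m)\frac{\sqrt t}{|x|}+(a^2+a^4)\frac t{x^2}\Big).$$

\noindent
(ii) {\bf\em A uniform bound on the tangent:}
$$|T(t,x)-T^{\pm\infty}|\le CKm+4a\frac{\sqrt t}{|x|}.$$

\noindent
(iii) {\bf\em The corner:} As $t\to0$, $\chi(t)$ converges uniformly to a curve $\chi(0)$, and
$$|\chi(0,x)-\chi(0,0)-T^{\pm\infty}x|\le CKm\,|x|.$$

\noindent
(iv) {\bf\em The trace of the frame:} $T(t,x)$ and $\tilde N(t,x)$ have limits $T(0,x)$ and $\tilde N(0,x)$ as $t\to0$. Moreover $T_x(0)\in L^1\cap L^2(\R\setminus\{0\})$ and
$$|T(t,x)-T(0,x)|\le CKm\,t^{\frac14}+4a\frac{\sqrt t}{|x|}.$$

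\noindent
(v) {\bf\em The angle:} There is a rotation $\Theta$ such that
$$T(0,0^\pm)=\Theta A_a^\pm,\qquad\tilde N(0,0^\pm)=\Theta B_a^\pm.$$
In particular the angle between $T(0,0^+)$ and $-T(0,0^-)$ is given by \eqref{angle}.
\end{theorem}

Inserting \eqref{mk} gives the inequalities of \cite[Theorem 1.1]{BV3}, with the rate $t^{\frac14}$ in place of $t^{\frac16^-}$. The conditions $xu_1,x\partial_xu_1\in L^2$ assumed there are not needed.

The proof in \cite{BV3} estimates the growth of $\|(x+2it\partial_x)u\|_{L^2}$, uses it to expand $T$ in a series of iterated oscillatory integrals, passes to the limit in each term by scattering, and finds the angle by compactness along selfsimilar paths. The weights were removed in \cite{BV4}, by a proof that still relies on scattering and on the iteration. Gu\'erin \cite{Gu} gave a concise proof, with the rate $t^{\frac14}$, for the related problem with data at $t=0$. It requires small $a$ and a rapidly decaying scattering remainder, and he points out that it does not cover data at $t=1$.

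Our proof studies a single object. If $F$ and $F_a$ are the perturbed and the selfsimilar frames, viewed as matrices, let
$$R=FF_a^{-1}.$$
The singular function $\psi_a$ cancels from $R_x$, which is therefore bounded in $L^2$. Next, $R_t$ is the $x$-derivative of a bounded family in $L^2$, up to terms that are integrable in time. Averaging at the scale $\sqrt t$ then shows that $R$ is continuous up to $t=0$. So the whole singularity of $F=RF_a$ lies in the known factor $F_a$.

The perturbed frame was already compared with the selfsimilar one in \cite[\S4]{BV1}, region by region and under stronger hypotheses. Weak forms of the frame equations appear in \cite{NSVZ,BLTV}. Obtaining continuity in time from continuity in space by averaging is a classical device of Kruzhkov \cite{Kr}. The integrations by parts in \S\ref{space} are versions of those in \cite{GRV,BV1,BV3}. The results we use without proof are \eqref{angle}, and in the appendix local well-posedness and one Strichartz estimate.

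\begin{remark}\label{remend}
The statement in \cite{BV3} also lists $\gamma=\frac14$, a value outside the construction of \cite{BV2} on which it rests. Since $xu_1\in L^2$ is assumed there, $u_1$ belongs to $X^0$, and Theorem \ref{main} applies to these data too. As for the size of the constants, we show in \S\ref{endpoint} that for $\gamma=\frac14$ parts (ii)--(v) hold as stated in \cite{BV3}, and that (i) holds with $\|u_1\|_{H^1}$ in place of $\|\partial_xu_1\|_{X^{1/4}}$ in front of $|x|^{-1/2}$. We do not claim the latter coefficient with a constant independent of $u_1$. Nor do we expect it, since the linearized flow amplifies low frequencies logarithmically \cite[\S2.1]{BV2}.
\end{remark}

Section \ref{frame} derives the equations for $R$. Part (i) is proved in Section \ref{space}, parts (ii)--(iv) in Section \ref{time}, and part (v) in Section \ref{corner}. The appendix treats equation \eqref{NLS} and the endpoint.

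\section{The parallel frame and the relative rotation}\label{frame}

Let $\omega=\frac12\big(|\psi|^2-\frac{a^2}t\big)$. The parallel frame \cite{Ko}, \cite[\S2]{BV3} is the direct orthonormal frame $(T,e_1,e_2)$, with $N=e_1+ie_2$, that solves
\begin{equation}\label{TN}
T_x=\Re(\overline\psi N),\quad N_x=-\psi T,\quad T_t=\Im(\overline{\psi_x}N),\quad N_t=-i\psi_xT+i\omega N.
\end{equation}
Equation \eqref{NLSpsi} is the compatibility condition of this system. The curve is given by $\chi_x=T$ and $\chi_t=T\land T_x=\Im(\overline\psi N)$.

Let $F\in SO(3)$ have columns $T,e_1,e_2$. Then \eqref{TN} reads
\begin{equation}\label{F}
F_x=F\,\Omega(\psi),\qquad F_t=F\big(\Omega(i\psi_x)+\omega\Lambda\big),
\end{equation}
where
$$\Omega(z)=\begin{pmatrix}0&-\Re z&-\Im z\\ \Re z&0&0\\ \Im z&0&0\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&0&0\\0&0&1\\0&-1&0\end{pmatrix}.$$
Matrices carry the operator norm, so $|\Omega(z)|=|z|$ and $|\Lambda|=1$. The map $\Omega$ is $\R$-linear. The selfsimilar frame $F_a(t,x)=F_a(1,x/\sqrt t)$ solves \eqref{F} with $\psi=\psi_a$ and $\omega=0$.

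Put $\varphi=\psi-\psi_a$. By \eqref{psi},
\begin{equation}\label{g}
\psi_x=\frac{ix}{2t}\psi+g,\qquad\varphi_x=\frac{ix}{2t}\varphi+g,\qquad
g(t,x)=\frac{e^{i\frac{x^2}{4t}}}{t^{3/2}}\,\overline{u_x}\Big(\frac1t,\frac xt\Big).
\end{equation}
A change of variable and $\|u\|_{L^\infty}\le\|u\|_{L^2}+\|u_x\|_{L^2}$ give
\begin{equation}\label{norms}
\|\varphi(t)\|_{L^2}\le m_0,\qquad\|g(t)\|_{L^2}\le\frac{m_1}t,\qquad\|\varphi(t)\|_{L^\infty}\le\frac m{\sqrt t}.
\end{equation}

Define
$$R=FF_a^{-1},\qquad G=F\,\Omega(i\varphi)F_a^{-1},\qquad q=|\varphi|\big(|\psi|+|\psi_a|\big).$$
Then $R\in SO(3)$, $T=RT_a$ and $N=RN_a$.

\begin{lemma}\label{identities}
We have $|R_x|=|G|=|\varphi|$, and
\begin{equation}\label{RG}
|R_t-G_x|\le\frac32\,q,\qquad\Big|G_x+\frac x{2t}R_x\Big|\le|g|+q.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating with \eqref{F},
\begin{align*}
R_x&=F\,\Omega(\varphi)F_a^{-1},\\
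R_t&=F\big(\Omega(i\varphi_x)+\omega\Lambda\big)F_a^{-1},\\
G_x&=F\big(\Omega(i\varphi_x)+\Omega(\psi)\Omega(i\varphi)-\Omega(i\varphi)\Omega(\psi_a)\big)F_a^{-1}.
\end{align*}
The two products in the last line have total norm at most $q$. Also $|\omega|=\frac12\big||\psi|^2-|\psi_a|^2\big|\le\frac q2$, and $i\varphi_x=-\frac x{2t}\varphi+ig$ by \eqref{g}. Since $F$ and $F_a$ are isometries, the lemma follows.
\end{proof}

For $\ell>0$ let $\rho_\ell(y)=\ell^{-1}(1-|y|/\ell)_+$, and let $R^\ell=\rho_\ell*R$ be the average of $R$ in space at scale $\ell$.

\begin{lemma}\label{average}
For $0<s\le t\le1$, $x\in\R$ and $\ell>0$,
\begin{equation}\label{av}
|R^\ell(t,x)-R^\ell(s,x)|\le C\Big(\frac{m_0\,t}{\ell^{3/2}}+\frac{a\,m_0\sqrt t}{\ell^{1/2}}+\frac{m_0^2\,t}\ell\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tR^\ell=\rho_\ell'*G+\rho_\ell*(R_t-G_x)$ and $q\le\frac{2a}{\sqrt t}|\varphi|+|\varphi|^2$. By Lemma \ref{identities} and \eqref{norms},
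$$|\partial_tR^\ell|\le m_0\|\rho_\ell'\|_{L^2}+\frac{3a\,m_0}{\sqrt t}\|\rho_\ell\|_{L^2}+\frac32m_0^2\|\rho_\ell\|_{L^\infty}.$$
The three norms are constant multiples of $\ell^{-3/2}$, $\ell^{-1/2}$ and $\ell^{-1}$. Integrating in time gives \eqref{av}.
\end{proof}

\section{Asymptotics in space}\label{space}

\subsection{The tangent vector at fixed time}
By \eqref{TN} and \eqref{g}, $\chi_{tx}=T_t=-\frac x{2t}T_x+\Im(\overline gN)$. Hence
$$\partial_x\Big(T+\frac{2t}x\chi_t\Big)=\frac{2t}x\,\Im(\overline gN)-\frac{2t}{x^2}\,\chi_t.$$
Here $|\Im(\overline gN)|=|g|$ and $|\chi_t|=|\psi|\le(a+m)/\sqrt t$. We integrate from $x$ to $\pm\infty$, using Cauchy--Schwarz and \eqref{norms} on the first term. It follows that $T(t,x)$ has limits $T^{\pm\infty}(t)$, and that
\begin{equation}\label{Tspace}
|T(t,x)-T^{\pm\infty}(t)|\le\frac{2m_1}{\sqrt{|x|}}+4(a+m)\frac{\sqrt t}{|x|}.
\end{equation}
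For $u=0$ the limits are $A_a^\pm$, by selfsimilarity, so
\begin{equation}\label{Ta}
|T_a(t,x)-A_a^\pm|\le4a\frac{\sqrt t}{|x|}.
\end{equation}

\subsection{The limits of $R$ and their independence of time}

\begin{lemma}\label{Rinfty}
There are $R^{\pm\infty}\in SO(3)$, independent of $t$, such that
\begin{equation}\label{Rspace}
|R(t,x)-R^{\pm\infty}|\le\frac{2m_1+2(2a+m)m_0\sqrt t}{\sqrt{|x|}}+4m\frac{\sqrt t}{|x|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde R=R+\frac{2t}xG$, so that $|\tilde R-R|\le2m\sqrt t/|x|$. By \eqref{RG},
$$|x\tilde R_x|=\Big|2t\Big(G_x+\frac x{2t}R_x\Big)-\frac{2t}xG\Big|\le2t|g|+2(2a+m)\sqrt t\,|\varphi|+2m\frac{\sqrt t}{|x|}.$$
Therefore, for $r>0$,
\begin{equation}\label{weighted}
\|x\tilde R_x(t)\|_{L^2(\pm x>r)}\le2m_1+2(2a+m)m_0\sqrt t+2m\sqrt{t/r}.
\end{equation}
By Cauchy--Schwarz, $\|\tilde R_x(t)\|_{L^1(\pm x>r)}$ is at most $r^{-1/2}$ times this bound. This gives limits $R^{\pm\infty}(t)$ that satisfy \eqref{Rspace}.

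Now take $x=\pm2\ell$ in \eqref{av} and let $\ell\to\infty$. The left side tends to $|R^{\pm\infty}(t)-R^{\pm\infty}(s)|$, and the right side tends to $0$.
\end{proof}

In particular $T^{\pm\infty}=R^{\pm\infty}A_a^\pm$ does not depend on $t$, and \eqref{Tspace} is the first inequality of (i).

\subsection{The normal vector}
Since $\tilde N=R\tilde N_a$, only the selfsimilar normal remains to be estimated. This is done in \cite{GRV}; we include a computation that displays the dependence on $a$. At $t=1$ put
$$M=N_a-\frac{2i\psi_a}x\,T_a+\frac{\psi_a^2}{x^2}\,\overline{N_a}.$$
From \eqref{TN}, $\partial_x\psi_a=\frac{ix}2\psi_a$ and $|\psi_a|=a$ we get
$$M_x=-\frac{ia^2}xN_a+\frac{(2i-a^2)\psi_a}{x^2}\,T_a-\frac{2\psi_a^2}{x^3}\,\overline{N_a},$$
and so
$$\partial_x\big(|x|^{ia^2}M\big)=(a^2+2i)\,|x|^{ia^2}\Big(\frac{\psi_a}{x^2}\,T_a+\frac{i\psi_a^2}{x^3}\,\overline{N_a}\Big).$$
Integrating to $\pm\infty$ and replacing $x$ by $x/\sqrt t$ gives
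\begin{equation}\label{Na}
|\tilde N_a(t,x)-B_a^\pm|\le C(1+a^2)\Big(a\frac{\sqrt t}{|x|}+a^2\frac t{x^2}\Big).
\end{equation}
With $N^{\pm\infty}=R^{\pm\infty}B_a^\pm$ we have
$$|\tilde N-N^{\pm\infty}|\le\sqrt2\,|R-R^{\pm\infty}|+|\tilde N_a-B_a^\pm|.$$
Thus \eqref{Rspace} and \eqref{Na} complete the proof of (i).

\section{The limit of the frame as $t$ goes to $0$}\label{time}

\subsection{Continuity of $R$}

\begin{prop}\label{holder}
$R$ extends to a continuous map $[0,1]\times\R\to SO(3)$. For $0\le s\le t\le1$ and $x,y\in\R$,
\begin{align}
|R(t,x)-R(t,y)|&\le m_0\,|x-y|^{\frac12},\label{holderx}\\
|R(t,x)-R(s,x)|&\le C(1+a+m_0)\,m_0\,t^{\frac14}.\label{holdert}
\end{align}
\end{prop}

\begin{proof}
For positive times, \eqref{holderx} follows from $\|R_x\|_{L^2}\le m_0$. It implies $|R-R^\ell|\le m_0\sqrt\ell$. Combining this with \eqref{av} for $\ell=\sqrt t$ gives \eqref{holdert} when $s>0$. Hence $R(t,\cdot)$ converges uniformly on $\R$ as $t\to0$, and both inequalities pass to the limit.
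\end{proof}

\subsection{The traces at time $0$}
We have $T=RT_a$ and $\tilde N=R\tilde N_a$. By Proposition \ref{holder}, \eqref{Ta} and \eqref{Na}, for $x\neq0$ these vectors converge as $t\to0$ to
\begin{equation}\label{trace}
T(0,x)=R(0,x)A_a^\pm,\qquad\tilde N(0,x)=R(0,x)B_a^\pm.
\end{equation}
The rate in (iv) is the sum of \eqref{holdert} and \eqref{Ta}.

As $t\to0$, both $R(t)$ and $\tilde R(t)$ tend to $R(0)$, uniformly on $|x|>r$ for each $r>0$. By weak lower semicontinuity, the bounds $\|R_x(t)\|_{L^2}\le m_0$ and \eqref{weighted} give
$$\|R_x(0)\|_{L^2(\pm x>0)}\le m_0,\qquad\|xR_x(0)\|_{L^2(\pm x>0)}\le2m_1.$$
So $R_x(0)$ belongs to $L^1\cap L^2(\R\setminus\{0\})$, and by \eqref{trace} so does $T_x(0)$. This proves (iv).

Next, \eqref{Rspace} gives $|R(t,x)-R^{\pm\infty}|\le CKm$ for $|x|\ge1$, and \eqref{holderx} extends this bound to $|x|\le1$. Part (ii) follows from \eqref{Ta} and
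\begin{equation}\label{split}
|T-T^{\pm\infty}|\le|R-R^{\pm\infty}|+|T_a-A_a^\pm|.
\end{equation}

Finally, $\chi(t)$ converges uniformly because $|\chi_t|\le(a+m)/\sqrt t$. By dominated convergence,
$$\chi(0,x)-\chi(0,0)=\int_0^xT(0,y)\,dy.$$
Letting $t\to0$ in (ii) gives $|T(0,y)-T^{\pm\infty}|\le CKm$, and (iii) follows.

\section{The selfsimilar structure at the corner}\label{corner}

Set $\Theta=R(0,0)$. Since $R(0,\cdot)$ is continuous at $x=0$, \eqref{trace} gives
$$T(0,0^\pm)=\Theta A_a^\pm,\qquad\tilde N(0,0^\pm)=\Theta B_a^\pm,$$
with the same rotation on both sides. Rotations preserve angles, so \eqref{angle} yields (v). This ends the proof of Theorem \ref{main}, given \eqref{mk}.\qed

\begin{remark}
Proposition \ref{holder} also covers the region $|x|\le\sqrt t$, which is left aside in \cite{BV3}. For all $0<t\le1$ and $x\in\R$,
$$|F(t,x)-\Theta F_a(t,x)|\le CKm_0\big(t^{\frac14}+|x|^{\frac12}\big).$$
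\end{remark}

\section{Appendix: bounds for the Schr\"odinger equation}

In this section constants may depend on $a$, and on $\delta$ where it appears.

\subsection{The linear equation}
Let $S(t,s)$ be the $\R$-linear propagator of
$$iw_t+w_{xx}+\frac{a^2}t\,\Re w=0.$$
The next estimate is contained in \cite[Lemma 2.2]{BV2} and \cite[Lemma 6.1]{BV3}. The second quadratic form in the proof is taken from \cite{BV2}.

\begin{lemma}\label{linear}
For $\delta>0$ and $1\le s\le t$,
$$\|S(t,s)f\|_{L^2}\le C\,\big\|\min\big\{(t/s)^\delta,\,1+(s\xi^2)^{-\delta}\big\}\,\hat f\,\big\|_{L^2}.$$
\end{lemma}

\begin{proof}
Fix $\xi\ne0$. As functions of $\sigma=t\xi^2$, the modes $Y=\widehat{\Re w}(t,\xi)$ and $Z=\widehat{\Im w}(t,\xi)$ solve
$$Y'=Z,\qquad Z'=\Big(\frac{a^2}\sigma-1\Big)Y.$$
For $\sigma\ge2a^2$, the form $e=(1-a^2/\sigma)|Y|^2+|Z|^2$ satisfies
$$e'=a^2\sigma^{-2}|Y|^2\le2a^2\sigma^{-2}e.$$
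For $\sigma\le2a^2$, the form $e=|Y|^2+\kappa^2|Z|^2$ with $\kappa=2\delta/a^2$ satisfies
$$e'\le\big(\kappa^{-1}+\kappa+2\delta/\sigma\big)\,e.$$
In its range each form is equivalent to $|Y|^2+|Z|^2$. So between the times $s$ and $t$ the norm of $(Y,Z)$ is multiplied by at most
$$C\Big(\frac{\min\{t\xi^2,2a^2\}}{\min\{s\xi^2,2a^2\}}\Big)^\delta\le C\min\big\{(t/s)^\delta,\,1+(s\xi^2)^{-\delta}\big\}.$$
We conclude by Plancherel's theorem and $|\hat w(\xi)|^2+|\hat w(-\xi)|^2=2(|Y|^2+|Z|^2)$.
\end{proof}

Take $\delta=\frac1{12}$. For the second bound below, use $\|\hat f\|_{L^\infty}\le\|f\|_{L^1}$ on the set $s\xi^2\le1$. We obtain
\begin{equation}\label{S}
\|S(t,s)f\|_{L^2}\le C(t/s)^{\frac1{12}}\|f\|_{L^2},\qquad
\|S(t,s)f\|_{L^2}\le C\big(\|f\|_{L^2}+s^{-\frac14}\|f\|_{L^1}\big).
\end{equation}

\subsection{The nonlinear equation}
We use two standard facts; see \cite{Ca}. First, for $u_1\in H^4$, equation \eqref{NLS} has a unique maximal solution in $C([1,t^*),H^4)$, and $t^*=\infty$ if the $H^1$ norm stays bounded on bounded intervals. Second, on any interval $I=[t_0,t_1]$ one has the Strichartz estimate
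$$\|u\|_{L^4(I,L^\infty)}\le C\big(\|u(t_0)\|_{L^2}+\|iu_t+u_{xx}\|_{L^1(I,L^2)}\big),$$
with an absolute constant.

\begin{prop}\label{nonlinear}
Let $u_1\in H^4$, with $\|u_1\|_{L^2}$ small with respect to $a$. Then $t^*=\infty$. For $w=u$ and for $w=u_x$, and for all $t\ge1$ and $\delta>0$,
\begin{align}
\|w(t)\|_{L^2}&\le C\,t^{\frac1{12}}\|w(1)\|_{L^2},\label{slow}\\
\|w(t)\|_{L^2}&\le C\,\big\|(1+|\xi|^{-2\delta})\,\hat w(1)\big\|_{L^2}.\label{uniform}
\end{align}
\end{prop}

Choosing $\delta<\frac14-\gamma$ in \eqref{uniform} gives \eqref{mk}.

\begin{proof}
In both cases $w$ solves
$$iw_t+w_{xx}+\frac{a^2}t\,\Re w=h,\qquad|h|\le\frac Ct\big(|u|+|u|^2\big)|w|,$$
where $h$ is $-\frac1{2t}(au^2+2a|u|^2+|u|^2u)$ or its derivative. Therefore
\begin{equation}\label{duhamel}
w(t)=S(t,1)w(1)+\int_1^tS(t,s)\big(-ih(s)\big)\,ds.
\end{equation}
With $V(t)=t^{-1}\big(\|u(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}^2\big)$ we have
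$$\|h\|_{L^2}\le CV\|w\|_{L^2},\qquad\|h\|_{L^1}\le C(t^{-1}+V)\|u\|_{L^2}\|w\|_{L^2}.$$

Suppose that $\int_1^{t_1}V\le1$ for some $t_1<t^*$. By the first bound in \eqref{S}, Gronwall's lemma applies to $t^{-1/12}\|w(t)\|_{L^2}$ and gives \eqref{slow} on $[1,t_1]$. On $I_j=[2^j,2^{j+1}]\cap[1,t_1]$ the Strichartz estimate then gives
$$\|u\|_{L^4(I_j,L^\infty)}\le C\,2^{\frac j{12}}\|u_1\|_{L^2}\Big(1+\int_{I_j}(t^{-1}+V)\,dt\Big)\le C\,2^{\frac j{12}}\|u_1\|_{L^2}.$$
By H\"older's inequality,
$$\int_{I_j}V\le2^{-\frac j4}\|u\|_{L^4(I_j,L^\infty)}+2^{-\frac j2}\|u\|^2_{L^4(I_j,L^\infty)}\le C\,2^{-\frac j6}\|u_1\|_{L^2}.$$
Summing over $j$, we get $\int_1^{t_1}V\le\frac12$ if $\|u_1\|_{L^2}$ is small. By continuity this holds for every $t_1<t^*$. Hence \eqref{slow} holds on $[1,t^*)$, and $t^*=\infty$.

Now the second bound in \eqref{S} and $\|u(s)\|_{L^2}\le Cs^{1/12}$ give
$$\big\|S(t,s)\big(-ih(s)\big)\big\|_{L^2}\le C\big(V(s)+s^{-\frac76}\big)\|w(s)\|_{L^2}.$$
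The coefficient is integrable on $[1,\infty)$. By \eqref{duhamel} and Gronwall's lemma,
$$\sup_{t\ge1}\|w(t)\|_{L^2}\le C\sup_{t\ge1}\|S(t,1)w(1)\|_{L^2},$$
and Lemma \ref{linear} gives \eqref{uniform}.
\end{proof}

\subsection{The endpoint $\gamma=\frac14$}\label{endpoint}
Let $u_1\in H^4$, with $xu_1\in L^2$ and with $\varepsilon=\|u_1\|_{H^1}$ small with respect to $a$. These conditions follow from the hypotheses of \cite{BV3} for $\gamma=\frac14$. Then $u_1\in L^1\cap L^2\subset X^0$, so Theorem \ref{main} applies and gives (iv) and (v). We claim that
\begin{equation}\label{end}
|R(t,x)-R^{\pm\infty}|\le\frac{C(a)\,\varepsilon}{\sqrt{1+|x|}},\qquad0<t\le1,\quad x\ne0.
\end{equation}

The proofs of \eqref{Rspace} and \eqref{holderx} use only the norms of $u$ at time $1/t$. The proof of \eqref{holdert} uses only the $L^2$ norms at times in $[1/t,1/s]$. By \eqref{slow}, and by \eqref{uniform} with $\delta=\frac12$,
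$$\|u(1/t)\|_{L^2}\le C\varepsilon\,t^{-\frac1{12}},\qquad\|u_x(1/t)\|_{L^2}\le C\varepsilon.$$
With these values, \eqref{Rspace} gives \eqref{end} for $|x|\ge1$. Then \eqref{holderx} gives it for $t=1$ and $|x|\le1$. Applying \eqref{holdert} on each interval $[2^{-j-1},2^{-j}]$ yields
$$|R(t,x)-R(1,x)|\le C\varepsilon\sum_{j\ge0}2^{-\frac j{12}}\le C\varepsilon,$$
which completes the proof of \eqref{end}.

Use \eqref{end} in \eqref{split} and in the corresponding inequality for $\tilde N$, together with \eqref{Ta} and \eqref{Na}. This gives (ii) and (iii) with $C(a)\varepsilon$ in place of $CKm$, and (i) with $C(a)\varepsilon$ as the coefficient of $|x|^{-1/2}$, as announced in Remark \ref{remend}.

\end{document}
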